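\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\U}{U_q(C_n^{(1)})}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Level $-1/2$ Realization of $U_q(C_n^{(1)})$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Jing--Koyama--Misra realization of
$U_q(\widehat{sp}_{2n})$ at level $-1/2$. Only products of two currents are
computed, and the Serre relations follow from finite dimensional
$U_q(sl_2)$-theory. The four highest weight modules in the Fock space are
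shown to be irreducible without character formulas.
\end{abstract}

\section{Introduction}

Drinfeld's presentation \cite{Dr} makes it possible to represent quantum
affine algebras by vertex operators. Such representations were found at level
one by Frenkel and Jing \cite{FJ} in the simply laced case, and by Bernard
\cite{Br} in type $B_n^{(1)}$. The laborious part of a construction of this
kind is usually the Serre relations.

The symplectic affine Lie algebra has four modules of level $-1/2$,
constructed by Feingold and Frenkel \cite{FF}, which are admissible in the
sense of Kac and Wakimoto \cite{KW}. They were quantized by Koyama \cite{Ko}
for $n=1$ and by Jing, Koyama and Misra \cite{JKM} for all $n$. The proof in
\cite{JKM} splits each current into as many as three vertex operators, cancels
delta functions among the resulting terms, and treats the cubic and quartic
Serre relations by polynomial identities. Irreducibility is deduced from the
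Kac--Wakimoto characters and the limit $q\to1$. We know of no other proof; the
later accounts \cite{JK,J} quote the result. One can now replace Serre
relations by vanishing conditions on correlation functions \cite{E,CJKT}, but
that replacement rests on combinatorial identities of its own, and products of
three and four currents still have to be examined.

In this paper we prove both theorems of \cite{JKM} from two observations.
First, every current, including the three-term current of the long root, is a
single vertex operator times a product of two free fermions. The quadratic
relations then follow from the exclusion principle and two double
contractions. Secondly, the Fock space has an invariant subspace with finite
dimensional graded pieces. The Serre relations are automatic there, and
lattice translations carry them to the whole Fock space. No Serre relation is
computed, and no cases are distinguished among them. The fermionic form also
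reduces irreducibility to that of the spin module of a Clifford algebra.

Several of the tools are borrowed. Separating the Heisenberg factor is the
quantum $Z$-algebra method \cite{J}. Our fermions deform the pair
$(\partial\xi,\eta)$ of \cite{FMS,Kau}, used for $\widehat{sl}_2$ at level
$-1/2$ in \cite{LMRS}; the $q$-difference of $\xi$ is familiar from
$q$-Wakimoto modules \cite{AOS}, and $(\xi,\eta)$ enter the character
computation in \cite{JKM}. The derivation of the Chevalley--Serre relations
from integrability, by means of the action on a space of linear maps, is taken
from \cite[Appendix B]{KMPY}. A reduction of Drinfeld's Serre relations to
those with equal modes is in \cite[\S9]{Da}. We prove what we need of all
these. The results we assume are the boson--fermion correspondence, Wick's
theorem, and the structure of finite dimensional $U_q(sl_2)$-modules.

\section{The quantum affine algebra $U_q(C_n^{(1)})$}

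Let $P=\bigoplus_{i=1}^n\Z\vep_i$ with $(\vep_i|\vep_j)=\frac12\delta_{ij}$.
The simple roots $\al_i=\vep_i-\vep_{i+1}$ $(i<n)$ and $\al_n=2\vep_n$ span
the lattice $Q$ of vectors with even coordinate sum. Put
\[
\la_i=\vep_1+\dots+\vep_i,\qquad B_{ij}=2(\al_i|\al_j),\qquad
A_{ij}=2B_{ij}/B_{ii},\qquad q_i=q^{(\al_i|\al_i)/2}.
\]
The affine simple root is $\al_0=\delta-2\vep_1$, and the fundamental weights
are $\Lambda_0$ and $\Lambda_i=\Lambda_0+\la_i$. We take $q$ to be an
indeterminate and work over $\mathbf C(q^{1/8})$, which contains all the
scalars that occur. We abbreviate
\[
t=q^{1/2},\qquad \kappa=t-t^{-1},\qquad
[r]=\frac{t^r-t^{-r}}{t-t^{-1}},\qquad
[r]_i=\frac{q_i^r-q_i^{-r}}{q_i-q_i^{-1}} .
\]

The algebra $U_q=\U$ has generators $x^\pm_{ik}$, $a_{il}$, $K_i^{\pm1}$,
$q^{\pm d}$ $(1\le i\le n$; $k,l\in\Z$, $l\ne0)$ and central elements
$\gamma^{\pm1/2}$. In terms of $X_i^\pm(z)=\sum_kx^\pm_{ik}z^{-k-1}$,
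$\delta(z)=\sum_{k\in\Z}z^k$ and
\begin{align*}
\psi_i(z)&=K_i\exp\Big((q_i-q_i^{-1})\sum_{k>0}a_{ik}z^{-k}\Big),\\
\varphi_i(z)&=K_i^{-1}\exp\Big(-(q_i-q_i^{-1})\sum_{k>0}a_{i,-k}z^{k}\Big),
\end{align*}
its relations read
\begin{gather}
[a_{ik},a_{jl}]=\delta_{k+l,0}\frac{[A_{ij}k]_i}{k}\,
\frac{\gamma^k-\gamma^{-k}}{q_j-q_j^{-1}},\label{R1}\\
[K_i,K_j]=[K_i,a_{jl}]=[K_i,q^d]=0,\qquad
K_ix^\pm_{jk}K_i^{-1}=t^{\pm B_{ij}}x^\pm_{jk},\label{R2}\\
q^dx^\pm_{ik}q^{-d}=q^kx^\pm_{ik},\qquad q^da_{il}q^{-d}=q^la_{il},\label{R3}\\
[a_{ik},X_j^\pm(z)]=\pm\frac{[A_{ij}k]_i}{k}\gamma^{\mp|k|/2}z^kX_j^\pm(z),
\label{R4}\\
(z-t^{\pm B_{ij}}w)X_i^\pm(z)X_j^\pm(w)
+(w-t^{\pm B_{ij}}z)X_j^\pm(w)X_i^\pm(z)=0,\label{R5}\\
[X_i^+(z),X_j^-(w)]=\delta_{ij}\,
\frac{\psi_i(\gamma^{1/2}w)\delta(\gamma w/z)
-\varphi_i(\gamma^{-1/2}w)\delta(\gamma^{-1}w/z)}{(q_i-q_i^{-1})zw},\label{R6}
\end{gather}
together with the Serre relations, for $i\ne j$ and $m=1-A_{ij}$:
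\begin{multline}\label{R7}
\operatorname{Sym}_{z_1,\dots,z_m}\sum_{r=0}^m(-1)^r\qbin mr_i
X_i^\pm(z_1)\cdots X_i^\pm(z_r)\\
\times X_j^\pm(w)X_i^\pm(z_{r+1})\cdots X_i^\pm(z_m)=0 .
\end{multline}

\section{The Fock representation of $U_q(C_n^{(1)})$}

Take two mutually commuting families of bosons $a_i(k)$, $b_i(k)$
$(1\le i\le n)$. The first satisfies (\ref{R1}) with $\gamma=t^{-1}$, and the
second satisfies $[b_i(k),b_j(l)]=k\delta_{ij}\delta_{k+l,0}$. Their Fock
modules $\cF^1_\al$ and $\cF^2_\be$ are generated by vectors $|\al\rangle$ and
$|\be\rangle$ killed by the positive modes, with $a_i(0)=(\al_i|\al)$ and
$b_i(0)=(2\vep_i|\be)$. Write $|\al,\be\rangle=|\al\rangle\otimes|\be\rangle$
and
\[
\cF_{\al,\be}=\cF^1_\al\otimes\cF^2_\be,\qquad
\widetilde\cF=\bigoplus_{\al\in P+\frac12\Z\la_n,\ \be\in P}\cF_{\al,\be},
\qquad \cF^2=\bigoplus_{\be\in P}\cF^2_\be .
\]
The coordinates of $\be$ will always be called $l_j$, so that
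$\be=\sum l_j\vep_j$. The operators $e^{a_i}$ and $e^{b_i}$ add $\al_i$ to
$\al$ and $\vep_i$ to $\be$, respectively. The degree operator $d$ is fixed by
\[
\deg|\al\rangle=(\al|\al),\qquad \deg|\be\rangle=-(\be|\be-\la_n),\qquad
\deg a_i(k)=\deg b_i(k)=k .
\]
In a normal product $\no{\ \ }$ the modes with $k\ge0$ stand on the right. Set
\begin{align*}
h_i(k)&=\frac{q_i-q_i^{-1}}{t^{-|k|}-t^{|k|}}\,a_i(k),\qquad
\partial f(z)=\frac{f(tz)-f(t^{-1}z)}{\kappa z},\\
Y_i^\pm(z)&=\exp\Big(\pm\sum_{k>0}h_i(-k)t^{\pm k/2}z^k\Big)
\exp\Big(\mp\sum_{k>0}h_i(k)t^{\pm k/2}z^{-k}\Big)e^{\pm a_i}z^{\mp2a_i(0)},\\
Z_i^\pm(z)&=\exp\Big(\pm\sum_{k>0}\frac{b_i(-k)}kz^k\Big)
\exp\Big(\mp\sum_{k>0}\frac{b_i(k)}kz^{-k}\Big)e^{\pm b_i}z^{\pm b_i(0)} .
\end{align*}

\begin{theorem}[\cite{JKM}]\label{T1}
The assignments $\gamma^{1/2}\mapsto q^{-1/4}$, $K_i\mapsto q^{a_i(0)}$,
$a_{ik}\mapsto a_i(k)$, $q^d\mapsto q^d$ and
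$X_i^\pm(z)\mapsto F_i^\pm(z)Y_i^\pm(z)$, where
\begin{align*}
F_i^+(z)&=(\partial Z_i^+)(z)Z_{i+1}^-(z),\qquad
F_i^-(z)=Z_i^-(z)(\partial Z_{i+1}^+)(z)\qquad(i<n),\\
F_n^+(z)&=\frac1{[2]}\,\no{Z_n^+(z)(\partial^2Z_n^+)(z)}
-\no{(\partial Z_n^+)(tz)(\partial Z_n^+)(t^{-1}z)}\,,\\
F_n^-(z)&=\frac1{[2]}\,\no{Z_n^-(tz)Z_n^-(t^{-1}z)}\,,
\end{align*}
make $\widetilde\cF$ a $U_q$-module of level $-1/2$.
\end{theorem}

We have corrected evident misprints in the arXiv version of \cite{JKM}, which
has $a_i(k)$ for $a_i(-k)$ in the first factor of $Y_i^\pm$, and $Y_b^+,Y_a^+$
for $Z_n^+,Y_n^+$ in $X_n^+$. Formula (\ref{three}) below is the expression
used in the proof given there.

We begin by rewriting the $F_i^\pm$. Expand
$Z_j^+(z)=\sum_r\xi_{j,r}z^{-r}$ and $Z_j^-(z)=\sum_r\eta_{j,r}z^{-r-1}$. The
boson--fermion correspondence \cite[\S\S5.1--5.2]{Ka} says that, for fixed $j$,
\[
\{\xi_{j,r},\eta_{j,s}\}=\delta_{r+s,0},\qquad
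\{\xi_{j,r},\xi_{j,s}\}=\{\eta_{j,r},\eta_{j,s}\}=0,
\]
that the ordered square-free monomials in the $\xi_{j,r}$ $(r\le0)$ and
$\eta_{j,r}$ $(r<0)$, applied to $|0\rangle$, form a basis of $\cF^2$, and that
the other modes kill $|0\rangle$. Modes with different $j$ commute. Define
\[
\chi_j^+(z)=(\partial Z_j^+)(z),\qquad \chi_j^-(z)=Z_j^-(z),\qquad
\chi_j^\pm(z)=\sum_r\chi^\pm_{j,r}z^{-r-1}.
\]
Then $\chi^+_{j,r}=-[r]\xi_{j,r}$ and $\chi^-_{j,r}=\eta_{j,r}$, so
\begin{equation}\label{cliff}
\{\chi^\pm_{j,r},\chi^\pm_{j,s}\}=0,\qquad
\{\chi^\pm_{j,r},\chi^\mp_{j,s}\}=\mp[r]\delta_{r+s,0}.
\end{equation}
We claim that
\begin{equation}\label{bil}
F_i^\pm(z)=\chi_i^\pm(z)\chi_{i+1}^\mp(z)\quad(i<n),\qquad
F_n^\pm(z)=\frac{\chi_n^\pm(t^{\mp1}z)\chi_n^\pm(t^{\pm1}z)}{(q-q^{-1})z}.
\end{equation}
Since $Z_n^\pm(z)Z_n^\pm(w)=(z-w)\,\no{Z_n^\pm(z)Z_n^\pm(w)}$, only $F_n^+$
needs comment. With $\zeta_s=Z_n^+(q^sz)$, its definition expands to
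\begin{equation}\label{three}
F_n^+(z)=-\frac{t\,\no{\zeta_1\zeta_0}+t^{-1}\,\no{\zeta_0\zeta_{-1}}
-[2]\,\no{\zeta_1\zeta_{-1}}}{[2]\kappa^2z^2}.
\end{equation}
The numerator, multiplied by $\kappa z$, equals
\[
\zeta_1\zeta_0+\zeta_0\zeta_{-1}-\zeta_1\zeta_{-1}
=(\zeta_1-\zeta_0)(\zeta_0-\zeta_{-1})
=\kappa^2z^2\chi_n^+(tz)\chi_n^+(t^{-1}z).
\]
As $[2]\kappa=q-q^{-1}$, this gives (\ref{bil}).

Relations (\ref{R1}) and (\ref{R2}) are built into the definitions, and
(\ref{R4}) results from commuting $a_i(k)$ through the exponentials in
$Y_j^\pm$. For (\ref{R3}), say that $G(z)$ has dimension $h$ if
$q^dG(z)q^{-d}=q^{-h}G(q^{-1}z)$. The fields $Z_j^+$, $Z_j^-$, $Y_i^\pm$ have
dimensions $0$, $1$, $-(\al_i|\al_i)$, and a factor $z^{-1}$ adds $1$. Hence
$\chi_j^\pm$ and $X_i^\pm$ have dimension $1$. This is (\ref{R3}), and it also
shows that $\chi^\pm_{j,r}$ has degree $r$.

\medskip
{\it Proof of (\ref{R5}) and (\ref{R6}).}
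For $N\in\Z$ consider the series in $w/z$
\[
(z,w)_N=z^N\exp\Big(-\sum_{k>0}\frac{[Nk]}{k[k]}\frac{w^k}{z^k}\Big).
\]
For $N\ge0$ it is the polynomial
$(z-t^{N-1}w)(z-t^{N-3}w)\cdots(z-t^{1-N}w)$, and $(z,w)_{-N}$ is its inverse.
From $[h_i(k),h_j(-k)]=-[B_{ij}k]/(k[k])$ we obtain, for signs $\ep,\ep'$,
\[
Y_i^\ep(z)Y_j^{\ep'}(w)=(z,t^{(\ep+\ep')/2}w)_{-\ep\ep'B_{ij}}\,
\no{Y_i^\ep(z)Y_j^{\ep'}(w)}\,.
\]
Moreover $(z-t^{\pm B}w)(z,t^{\pm1}w)_{-B}=(z,w)_{1-B}$ for every integer $B$.
So if we put
\[
R_{ij}^{\ep\ep'}(z,w)=(z,w)_N\,F_i^\ep(z)F_j^{\ep'}(w),\qquad
N=\begin{cases}1-B_{ij},&\ep=\ep',\\ B_{ij},&\ep\ne\ep',\end{cases}
\]
then
\begin{equation}\label{XX}
\begin{aligned}
(z-t^{\pm B_{ij}}w)X_i^\pm(z)X_j^\pm(w)
&=R_{ij}^{\pm\pm}(z,w)\,\no{Y_i^\pm(z)Y_j^\pm(w)}\,,\\
X_i^\pm(z)X_j^\mp(w)&=R_{ij}^{\pm\mp}(z,w)\,\no{Y_i^\pm(z)Y_j^\mp(w)}\,.
\end{aligned}
\end{equation}

Call a series of operators \emph{regular} if its matrix coefficients in the
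monomial basis are Laurent polynomials. By Wick's theorem, a product of the
fields $\chi$ is a signed sum of products of contractions with fermionic normal
products, and the latter are regular. By (\ref{cliff}) the only nonzero
contractions are
\[
\langle\chi_k^\pm(z)\chi_k^\mp(w)\rangle
=\mp\sum_{r>0}[r]z^{-r-1}w^{r-1}=\mp(z,w)_{-2}.
\]
Thus matrix coefficients are expansions of rational functions. These functions
change sign when two neighbouring fields with the same index $k$ are
interchanged.

By a \emph{pair} we mean a factor $\chi_k(t^az)$ of $F_i^\ep(z)$ together with
a factor $\chi_k(t^bw)$ of $F_j^{\ep'}(w)$ having the same index $k$. Its
\emph{shift} is $b-a$. There are $|B_{ij}|$ pairs, and
$(w,z)_N=(-1)^N(z,w)_N$ as rational functions. Therefore
\begin{equation}\label{sym}
R_{ji}^{\ep'\ep}(w,z)=-\ep\ep'R_{ij}^{\ep\ep'}(z,w)
\qquad\text{as rational functions.}
\end{equation}
Whenever $R=R_{ij}^{\ep\ep'}$ is regular, (\ref{sym}) is an identity of series.
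By (\ref{XX}) it then gives (\ref{R5}) if $\ep=\ep'$, and the vanishing of the
commutator if $\ep\ne\ep'$.

If $B_{ij}=0$ there are no pairs and $N\ge0$, so $R$ is regular. Otherwise let
$p=1+\delta_{in}+\delta_{jn}$. One reads off from (\ref{bil}) that the shifts
which occur are exactly $p-1,p-3,\dots,1-p$, and that there are two
possibilities.

(a) $\ep\ep'B_{ij}>0$. Then $N=-p$, and the two fields of each pair have the
same upper sign. There are no contractions, so $F_i^\ep(z)F_j^{\ep'}(w)$ is
regular. It vanishes at $z=t^sw$ for each shift $s$, because
$\chi_k^\pm(x)^2=0$. Hence it is divisible by $(z,w)_p$, and $R$ is regular.

(b) $\ep\ep'B_{ij}<0$. Then $N=p+1$, and the two fields of each pair have
opposite upper signs. The contraction of a pair with shift $s$ has denominator
$(z,t^sw)_2$, which divides $(z,w)_{p+1}$. Hence $R$ is regular apart from
terms with two contractions, and those occur only for $i=j$, $\ep\ne\ep'$.

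This proves (\ref{R5}), and (\ref{R6}) for $i\ne j$. The doubly contracted part
of $R_{ii}^{+-}(z,w)$ is $-(z,w)_{-2}$ for $i<n$. For $i=n$ it is
\begin{align*}
\frac{(z,w)_4}{(q-q^{-1})^2zw}\left(\frac1{(z,w)_2^2}-\frac1{(z,w)_4}\right)
&=\frac{(z-t^3w)(z-t^{-3}w)-(z,w)_2}{(q-q^{-1})^2zw\,(z,w)_2}\\
&=-\frac{\kappa}{q-q^{-1}}(z,w)_{-2}.
\end{align*}
In both cases it equals
\[
\frac1{(q_i-q_i^{-1})w}\left(\frac1{z-\gamma w}-\frac1{z-\gamma^{-1}w}\right).
\]
By (\ref{sym}), $R_{ii}^{+-}(z,w)$ and $R_{ii}^{-+}(w,z)$ are the expansions of
one rational function in $w/z$ and in $z/w$. Consequently
\[
R_{ii}^{+-}(z,w)-R_{ii}^{-+}(w,z)
=\frac{\delta(\gamma w/z)-\delta(\gamma^{-1}w/z)}{(q_i-q_i^{-1})zw}.
\]
Now (\ref{R6}) follows from (\ref{XX}), since substitution in the definition of
$Y_i^\pm$ gives
\[
\no{Y_i^+(\gamma w)Y_i^-(w)}=\psi_i(\gamma^{1/2}w),\qquad
\no{Y_i^+(\gamma^{-1}w)Y_i^-(w)}=\varphi_i(\gamma^{-1/2}w).
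\]

\medskip
{\it Proof of the Serre relations (\ref{R7}).}
Let $Q_j^-=\eta_{j,0}$ be the residue of $Z_j^-(z)$, and put
\[
\Omega=\bigcap_{j=1}^n\operatorname{Ker}Q_j^-\subset\cF^2,\qquad
\cF'_{\al,\be}=\cF^1_\al\otimes(\Omega\cap\cF^2_\be),\qquad
M=\bigoplus_{\be\in P}\cF'_{\be,\be}.
\]
By (\ref{cliff}), $Q_j^-$ commutes or anticommutes with every
$\chi_{k,r}^\pm$, so these modes preserve $\Omega$. As $X_i^\pm$ shifts both
$\al$ and $\be$ by $\pm\al_i$, all the generators preserve $M$.

The space $\Omega$ is spanned by the basis monomials containing no $\xi_{j,0}$,
that is, by the monomials in the $\chi^\pm_{j,r}$ with $r<0$. Such a monomial
in $\cF_\be^2$ contains, for each $j$, at least $|l_j|$ distinct modes of one
of the fields $\chi_j^\pm$. Its degree is thus at most
$-\frac12\sum_j|l_j|(|l_j|+1)$, and
\begin{equation}\label{bound}
d\le(\al|\al)-(\be|\be)-\tfrac12\sum_j|l_j|\qquad\text{on }\cF'_{\al,\be}.
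\end{equation}
In particular only finitely many $\be$ contribute to the subspace
$M_D\subset M$ of a given degree $D$, so $M_D$ is finite dimensional.

Fix $i\ne j$ and a sign, and let $S=S(z_1,\dots,z_m,w)$ be the left side of
(\ref{R7}). For a symmetric Laurent polynomial $g(z_1,\dots,z_m)$ and $s\in\Z$,
let $S[g,s]$ be the residue of $gw^sS$ in all the variables. Since $S$ is
symmetric in the $z$'s, each of its coefficients has this form.

\smallskip
\emph{Step 1: $S[1,s]=0$ on $M$.}
By (\ref{R2}), (\ref{R3}) and (\ref{R6}), the operators $e=x_{i0}^\pm$,
$f=x_{i0}^\mp$, $K=K_i^{\pm1}$ make each $M_D$ a $U_{q_i}(sl_2)$-module. Then
$\operatorname{Hom}(M_D,M_{D+s})$ is a finite dimensional module under the
usual action
\[
e\cdot T=eT-KTK^{-1}e,\qquad f\cdot T=(fT-Tf)K,\qquad K\cdot T=KTK^{-1}.
\]
The element $T=x^\pm_{js}$ satisfies $f\cdot T=0$ and $K\cdot T=q_i^{1-m}T$. In
a finite dimensional module such a vector is killed by $e^m$
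\cite[Chapter 2]{Ja}. By the $q$-binomial theorem,
\[
0=e^m\cdot T=\sum_{r=0}^m(-1)^r\qbin mr_ie^{m-r}x^\pm_{js}e^r,
\]
and the right side is a nonzero multiple of $S[1,s]$.

\smallskip
\emph{Step 2: $S=0$ on $M$.}
Put $p_k=z_1^k+\dots+z_m^k$ for $k\ne0$. By (\ref{R4}),
\[
\big[a_i(k),S[g,s]\big]=\pm\frac{\gamma^{\mp|k|/2}}k
\Big([2k]_i\,S[p_kg,s]+[A_{ij}k]_i\,S[g,s+k]\Big).
\]
So if $S[g,s]$ vanishes on $M$ for all $s$, then so does $S[p_kg,s]$. The $p_k$
generate the algebra of symmetric Laurent polynomials, and Step 1 starts the
induction.

\smallskip
\emph{Step 3: $S=0$ on $\widetilde\cF$.}
Let $\tau=\tau_{\al,\be}$ be the translation
$|\al',\be'\rangle\mapsto|\al'+\al,\be'+\be\rangle$ which commutes with all
nonzero boson modes. Conjugation $G\mapsto\tau^{-1}G\tau$ multiplies
$Y_k^\pm(z)$ by $z^{\mp2(\al_k|\al)}$ and $Z_k^\pm(t^cz)$ by
$(t^cz)^{\pm l_k}$. When $X_k^\pm(z)$ is written out as a sum of vertex
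operators, all of its terms acquire the same power $z^{\pm2(\al_k|\be-\al)}$ of
$z$. Hence
\begin{equation}\label{shift}
\tau^{-1}S\tau=(\text{a monomial in }z_1,\dots,z_m,w)\cdot
\widehat S(t^{l_1},\dots,t^{l_n}),
\end{equation}
where $\widehat S(y_1,\dots,y_n)$ is a Laurent polynomial whose coefficients
are operator series independent of $\al$ and $\be$.

Fix $v\in\cF_{0,0}$. We have $Q_k^-\tau v=\tau\eta_{k,-l_k}v$, which is zero
when $l_k$ is sufficiently negative. So for all sufficiently negative
$l_1,\dots,l_n$ the vector $\tau_{\be,\be}v$ lies in $M$, and Step 2 gives
$\widehat S(t^{l_1},\dots,t^{l_n})v=0$. A Laurent polynomial which vanishes on
a product of infinite sets is zero, so $\widehat S(y_1,\dots,y_n)v=0$. By
(\ref{shift}), $S\tau_{\al,\be}v=0$ for all $\al$ and $\be$. These vectors
$\tau_{\al,\be}v$ span $\widetilde\cF$ as $v$ varies, and Theorem \ref{T1} is
proved. \hfill$\Box$

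\section{The irreducible representations}

Under Drinfeld's isomorphism \cite{Dr,Be} the Chevalley generators
$e_0,\dots,e_n$ of $U_q$ have weights $\al_0,\dots,\al_n$. Write $V(\mu)$ for
the irreducible module with highest weight $\mu$, and consider the weights
\begin{align*}
\mu_1&=-\tfrac12\Lambda_0,&
\mu_2&=-\tfrac32\Lambda_0+\Lambda_1-\tfrac12\delta,\\
\mu_3&=-\tfrac12\Lambda_n+\tfrac n8\delta,&
\mu_4&=\Lambda_{n-1}-\tfrac32\Lambda_n+\tfrac n8\delta .
\end{align*}
The following subspaces are submodules of $\widetilde\cF$, for the same reason
as $M$:
\begin{align*}
\cF_1&=\bigoplus_{\be\in Q}\cF'_{\be,\be},&
\cF_2&=\bigoplus_{\be\in Q+\vep_1}\cF'_{\be,\be},\\
\cF_3&=\bigoplus_{\be\in Q}\cF'_{\be-\frac12\la_n,\be},&
\cF_4&=\bigoplus_{\be\in Q+\vep_n}\cF'_{\be-\frac12\la_n,\be}.
\end{align*}

\begin{theorem}[\cite{JKM}]\label{T2}
For $i=1,2,3,4$ one has $\cF_i\cong V(\mu_i)$, with highest weight vectors
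\begin{align*}
|\mu_1\rangle&=|0,0\rangle,&
|\mu_2\rangle&=b_1(-1)|\la_1,\la_1\rangle,\\
|\mu_3\rangle&=|-\tfrac12\la_n,0\rangle,&
|\mu_4\rangle&=|-\tfrac12\la_n-\vep_n,-\vep_n\rangle .
\end{align*}
\end{theorem}

\noindent{\it Proof.}
Let $\mathcal N\ne0$ be a submodule of $\cF_i$. The $K_j$ separate the summands
of $\cF_i$. For $k\neq0$ the matrix $([B_{jj'}k])_{j,j'}$ is invertible, as one
sees at $t=1$, so the $a_j(k)$ generate the full Weyl algebra on the polynomial
ring $\cF^1_\al$. Hence $\mathcal N=\bigoplus\cF^1_\al\otimes W_\be$ for
subspaces $W_\be\subset\Omega\cap\cF_\be^2$. The component of
$X_j^\pm(z)(|\al\rangle\otimes v)$ along $|\al\pm\al_j\rangle$ is
$z^{\mp2(\al_j|\al)}F_j^\pm(z)v$. Therefore the modes of all the $F_j^\pm$
belong to the algebra $\cA$ of operators on $\Omega$ which preserve
$W=\bigoplus W_\be$.

The modes $\chi^\pm_{j,0}$ vanish on $\Omega$, so from now on fermion mode
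numbers are nonzero. Let $L_j^\pm$ be the span of the $\chi_{j,r}^\pm$, and put
$L_j=L_j^++L_j^-$ and $L=\sum_jL_j$. We will show that $LL\subset\cA$.

By (\ref{bil}) the modes of $F_n^\pm$ are nonzero multiples of
\[
E_k^\pm=\sum_{r>s,\ r+s=k}[r-s]\,\chi_{n,r}^\pm\chi_{n,s}^\pm .
\]
From (\ref{cliff}) we get
$[E_0^\pm,\chi_{n,r}^\mp]=\pm[r][2r]\chi_{n,r}^\pm$. So
$H=[E_0^-,E_0^+]\in\cA$ satisfies
\[
[H,\chi_{n,r}^\pm]=\pm\omega_r\chi_{n,r}^\pm,\qquad\omega_r=[r]^2[2r]^2 .
\]
It commutes with $L_j$ for $j<n$ and, having degree zero, preserves the line
through $|0\rangle$. Thus $H$ is diagonal in the monomial basis, and $W$ is a
sum of eigenspaces. For $r>s$ and $r+s=k$, the highest power of $t$ in
$\omega_r+\omega_s$ has exponent
\[
6\max(|r|,|s|)-4=3(|k|+r-s)-4 .
\]
Hence different terms of $E_k^\pm$ change the eigenvalue of $H$ by different
amounts, and each term separately preserves $W$. This gives
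$L_n^\pm L_n^\pm\subset\cA$.

Next, for $x,y\in L$ there is the rule
\begin{equation}\label{rule}
xL_j^\pm\subset\cA\ \text{ and }\ L_j^\mp y\subset\cA
\quad\Longrightarrow\quad xy\in\cA .
\end{equation}
Indeed, for $v\in W$ and large $r$ we have $\chi^\pm_{j,r}yv=0$, whence
$(x\chi_{j,r}^\pm)(\chi_{j,-r}^\mp y)v=\mp[r]xyv$. In particular
$L_nL_n\subset\cA$. Assume by descending induction that $L'L'\subset\cA$, where
$L'=L_{j+1}+\dots+L_n$. The commutator of
$\chi^\pm_{j+1,-s}\chi^\mp_{j+1,s}$ with the mode
$\sum_r\chi^\pm_{j,k-r}\chi^\mp_{j+1,r}$ of $F_j^\pm$ is a nonzero multiple of
its single term $r=s$. So $L_j^\pm L_{j+1}^\mp\subset\cA$. Now (\ref{rule})
yields first $L_jL'=L'L_j\subset\cA$ and then $L_jL_j\subset\cA$. This proves
$LL\subset\cA$.

The algebra generated by $L$ acts irreducibly on $\Omega$, since annihilation
operators take any nonzero vector to a nonzero multiple of $|0\rangle$. Its
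even part, which lies in $\cA$, therefore acts irreducibly on the even and on
the odd part of $\Omega$. These are the sums of the $\Omega\cap\cF_\be^2$ over
$\be\in Q$ and over $\be\in Q+\vep_1=Q+\vep_n$. So $W$ is one of these two
parts, and $\mathcal N=\cF_i$.

It remains to identify the highest weights. The second tensor factors of the
four vectors $|\mu_i\rangle$ are $|0\rangle$, $\xi_{1,-1}|0\rangle$,
$|0\rangle$, $\eta_{n,-1}|0\rangle$, so $|\mu_i\rangle\in\cF_i$. The degrees of
the four vectors are $0,-\frac12,\frac n8,\frac n8$. A vector of degree $D$ in
$\cF_{\al,\be}$ has weight $-\frac12\Lambda_0+\al+D\delta$, so $|\mu_i\rangle$
has weight $\mu_i$. The bound (\ref{bound}) becomes
\[
d\le-\tfrac12\sum_j|l_j|\ \text{ on }\cF_1,\cF_2,\qquad
d\le\tfrac n8-\sum_j\max(l_j,0)\ \text{ on }\cF_3,\cF_4,
\]
and each $|\mu_i\rangle$ attains it. For $j\ge1$, the operator $e_j$ preserves
the degree and replaces $\be$ by $\be+\al_j$, which strictly lowers the bound
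in all four cases. The operator $e_0$ raises the degree by $1$, beyond the
largest value allowed in $\cF_i$. So every $e_j$ kills $|\mu_i\rangle$.
\hfill$\Box$

\medskip
As $q\to1$, the fields $\chi_j^\pm$ become the symplectic fermions
$\partial\xi_j,\eta_j$, and $F_n^\pm$ become multiples of
$\partial^2\xi_n\,\partial\xi_n$ and $\partial\eta_n\,\eta_n$. For $n=1$ these
are the parafermions of dimension three noted in \cite{LMRS}.

\end{document}
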